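# Reflexive crosspolytopes and symmetric homology polytopes from one change of coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main result of Donzelmann, Holleben and Juhnke on symmetric (co)homology polytopes characterizes the reflexive centrally symmetric crosspolytopes. We prove it in a few lines by observing that the numbers in their criterion are the coordinates of the facet normals. Their homological form of the criterion follows quickly, as do two refinements. We also give a short proof of their Gröbner basis theorem for centrally symmetric lattice polytopes.

## 1. Statements and previous work

For $A\in\mathbb Z^{m\times s}$ with columns $F_1,\dots,F_s$, put
$$P_A=\operatorname{conv}(\pm F_1,\dots,\pm F_s).$$
The polytope $P_A$ is *reflexive* if each of its facets lies in a hyperplane $\{y: w\cdot y=1\}$ with $w\in\mathbb Z^m$. This is the condition used in the proofs of [DHJ]. It is the usual reflexivity with respect to the lattice $\mathbb Z^m\cap\operatorname{span}P_A$, since that lattice is a direct summand of $\mathbb Z^m$.

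If $A$ has rank $s$, write its Smith normal form as $A=SDT$. Here $S\in GL_m(\mathbb Z)$, $T\in GL_s(\mathbb Z)$, and $D$ is the $m\times s$ diagonal matrix with positive diagonal entries $\alpha_1\mid\dots\mid\alpha_s$. Put
$$v_j=\frac1{\alpha_j}\,T^{-1}e_j\qquad(1\le j\le s).$$

The main theorem of [DHJ] is the following.

**Theorem 1** ([DHJ, Theorem 6.3]). *Let $A$ have rank $s$. Then $P_A$ is reflexive if and only if $b\cdot v_j\in\mathbb Z$ for all $b\in\{\pm1\}^s$ and all $j$ with $\alpha_j>1$.*

We allow repeated elementary divisors. We also allow $\alpha_s=1$, which is treated separately in [DHJ, Lemma 6.2].

Let $\Delta$ be a finite simplicial complex of dimension $d\ge1$ with $s$ faces of dimension $d$. Orient its faces by a total order on the vertices, and let $\partial$ be the matrix of the top boundary map. The *symmetric homology polytope* is $P_\Delta=P_\partial$. Homology has integer coefficients.

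**Theorem 2** ([DHJ, Theorem 6.7]). *Suppose $H_d(\Delta)=0$. Then $P_\Delta$ is reflexive if and only if $H_{d-1}(\Delta)\cong\mathbb Z^\ell\oplus(\mathbb Z/2)^r$ for some $\ell,r\ge0$ and one of the following holds:*

- *$d$ is even;*
- *$d$ is odd, and the torsion of $H_{d-1}(\Delta)$ is generated by classes $[\partial u_1],\dots,[\partial u_r]$, where each $u_k\in\{0,\pm\frac12\}^s\setminus\{0\}$ has an even number of nonzero entries.*

The case $H_{d-1}(\Delta)=0$, listed separately in [DHJ], is the case $\ell=r=0$.

### Previous proofs

Wirth (1997) and Nill classified the reflexive centrally symmetric crosspolytopes by an analysis of Hermite normal forms; see [N, Theorem 2.2].

The proof of Theorem 1 in [DHJ] uses the integer Farkas lemma and an explicit isomorphism onto the torsion of the cokernel of $A$. It argues the two implications separately, and handles $\alpha_s=1$ by a second solvability theorem involving gcds of minors. Theorem 2 then takes three further lemmas, one of them a double count.

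The shortest related argument I know is due to Ohsugi and Tsuchiya [OT2, §2.1]. They send the vertices to $\pm e_i$, transport the lattice to an overlattice $\Lambda\supseteq\mathbb Z^s$, and pass to the polar cube and the dual lattice. They conclude that reflexivity makes $\Lambda/\mathbb Z^s$ an even binary code. They need only this implication, and state neither theorem above. To obtain Theorem 1 by their route, one also reverses the argument and identifies generators of $\Lambda$.

### What is new

Our proof of Theorem 1 is one chain of equivalences, resting on the identity $Av_j=Se_j$. It needs no solvability theorem, auxiliary or dual lattice, quotient group, or reduction to full dimension. The Smith form that it uses is already part of the statement. The saving over [DHJ] is substantial. The saving over a completed version of the argument in [OT2] is smaller, and consists in removing the lattice and duality steps.

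In Theorem 2, the three lemmas are no longer needed. The double count is replaced by the identity $1-1+\dots+1=1$.

Section 4 determines the exact denominator of the polar polytope and removes the parity distinction from Theorem 2. Section 5, which is independent of the rest, shortens the proof of the Gröbner basis theorem of [DHJ].

Two ingredients are old. Solving integer systems by the Smith form is classical, and is used in [DHJ, Corollary 6.5] to bound denominators. Comparing sign vectors that differ in one entry appears in [N], [DHJ] and [OT2].

## 2. Proof of Theorem 1

The injective map $A$ carries $\operatorname{conv}(\pm e_1,\dots,\pm e_s)$ onto $P_A$. So the facets of $P_A$ are the simplices $\operatorname{conv}(b_1F_1,\dots,b_sF_s)$ with $b\in\{\pm1\}^s$. Such a facet lies in $\{y:w\cdot y=1\}$ if and only if $A^\top w=b$.

Pair this equation with the basis $v_1,\dots,v_s$ of $\mathbb R^s$. Since $Av_j=Se_j$, we get
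$$A^\top w=b\quad\Longleftrightarrow\quad (S^\top w)_j=b\cdot v_j\ \text{ for } 1\le j\le s. \tag{1}$$
As $w$ runs through $\mathbb Z^m$, so does $S^\top w$. Hence an integral $w$ exists if and only if every $b\cdot v_j$ is an integer. When $\alpha_j=1$ this is automatic, because $v_j\in\mathbb Z^s$. ∎

## 3. Proof of Theorem 2

Write $\mathbf 1$ for an all-ones vector. The sign vectors generate the same group as $\mathbf 1,2e_1,\dots,2e_s$. Also, $2v_j\in\mathbb Z^s$ if and only if $\alpha_j\le2$, since $Tv_j=e_j/\alpha_j$. So Theorem 1 can be restated as
$$P_A\text{ is reflexive}\quad\Longleftrightarrow\quad \alpha_s\le2\ \text{ and }\ \mathbf 1\cdot v_j\in\mathbb Z\text{ for all }j. \tag{2}$$

Take $A=\partial$, which is injective because $H_d(\Delta)=0$. The columns of $S$ form a basis of the $(d-1)$-chains. The first $s$ of them, $Se_j=\partial v_j$, are cycles, and their multiples $\alpha_jSe_j$ generate the boundaries. Thus the torsion of $H_{d-1}(\Delta)$ is $\bigoplus_j\mathbb Z/\alpha_j$, with generators $[\partial v_j]$.

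In particular, $\alpha_s\le2$ says exactly that $H_{d-1}(\Delta)\cong\mathbb Z^\ell\oplus(\mathbb Z/2)^r$. Assume this. By (2), it remains to decide when all the sums $\mathbf 1\cdot v_j$ are integers.

*Let $d$ be even.* Every column of $\partial$ has sum $1-1+\dots+1=1$. Therefore
$$\mathbf 1\cdot v_j=\mathbf 1\cdot\partial v_j=\mathbf 1\cdot Se_j\in\mathbb Z .$$

*Let $d$ be odd.* A vector in $\{0,\pm\frac12\}^s$ has integer sum exactly when it has an even number of nonzero entries. So if all $\mathbf 1\cdot v_j$ are integers, the coordinatewise fractional parts of the $v_j$ with $\alpha_j=2$ serve as $u_1,\dots,u_r$.

Conversely, suppose such $u_k$ are given. Each $[\partial v_j]$ is an integer combination of the $[\partial u_k]$. Injectivity of $\partial$ gives $v_j\in\mathbb Z^s+\sum_k\mathbb Zu_k$, so $v_j$ has integer sum. ∎

## 4. Two refinements

Let $\iota(P_A)$ be the least integer $k\ge1$ such that every facet of $P_A$ lies in a hyperplane $\{y:w\cdot y=k\}$ with $w\in\mathbb Z^m$. Equivalently, it is the least $k$ for which the $k$-th dilate of the polar of $P_A$ is a lattice polytope. In [DHJ, Corollary 6.5] it is shown that $k=\alpha_s$ works. We can give the exact value.

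**Corollary 3.** *Let $A$ have rank $s$. If $\alpha_s$ is even and $\frac{\alpha_s}2\,(\mathbf 1\cdot v_j)\in\mathbb Z$ for all $j$, then $\iota(P_A)=\alpha_s/2$. Otherwise $\iota(P_A)=\alpha_s$.*

*In particular, if $d$ is even and $H_d(\Delta)=0$, then $\iota(P_\Delta)=\alpha/\gcd(\alpha,2)$, where $\alpha$ is the exponent of the torsion of $H_{d-1}(\Delta)$.*

*Proof.* Apply (1) with $kb$ in place of $b$. As in (2), the integer $k$ works if and only if $\alpha_s\mid 2k$ and $k(\mathbf 1\cdot v_j)\in\mathbb Z$ for all $j$. This holds for $k=\alpha_s$, and the only smaller candidate is $\alpha_s/2$. For even $d$, the computation in Section 3 shows that every $\mathbf 1\cdot v_j$ is an integer, whatever the value of $\alpha_s$. ∎

The next statement is a topological counterpart of the even codes in [OT2]. It involves no choice of generators and no distinction by the parity of $d$. Recall that $\Delta$ is *balanced* if its graph has a proper vertex colouring with $d+1$ colours.

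**Corollary 4.** *Suppose $H_d(\Delta)=0$. Then $P_\Delta$ is reflexive if and only if*

- *the torsion of $H_{d-1}(\Delta)$ is annihilated by $2$, and*
- *every $d$-cycle modulo $2$ consists of an even number of faces.*

*The second condition is automatic if $\Delta$ is balanced, for instance if $\Delta$ is a barycentric subdivision.*

*Proof.* Assume $\alpha_s\le2$. Since $\partial=SDT$, the kernel of $\partial$ modulo $2$ is spanned by the vectors $T^{-1}e_j=2v_j$ with $\alpha_j=2$. Such a vector has even sum if and only if $\mathbf 1\cdot v_j\in\mathbb Z$. Now apply (2).

If $\Delta$ is balanced, every $d$-face contains exactly one $(d-1)$-face that misses the first colour. Group the faces of a cycle modulo $2$ according to this $(d-1)$-face. Each group has even size, by the cycle condition. ∎

Reflexivity of $P_\Delta$ is not a topological invariant [DHJ, §8]. For complexes with $H_d=0$, Corollary 4 shows that it becomes one after a single barycentric subdivision.

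## 5. The Gröbner basis

Now let $A\in\mathbb Z^{m\times s}$ be arbitrary and let $K$ be a field. Let $I\subset K[z,x_1,y_1,\dots,x_s,y_s]$ be the kernel of the monomial map
$$z\mapsto t_0,\qquad x_j\mapsto t_0t^{F_j},\qquad y_j\mapsto t_0t^{-F_j}.$$
In [DHJ] it is assumed that $0,\pm F_1,\dots,\pm F_s$ list the lattice points of $P_A$ without repetition. Then $I$ is the toric ideal of $P_A$. We do not need this assumption.

Use the degree reverse lexicographic order with $z\prec x_1\prec y_1\prec\dots\prec x_s\prec y_s$. It has the following property.

> **(R)** Of two coprime monomials of the same positive degree, the smaller is the one containing the least variable of their product.

We use the following terms.

- A *word* is a monomial not involving $z$.
- The word $\bar q$ is obtained from $q$ by exchanging $x_j$ and $y_j$ for all $j$.
- The *value* of the word $\prod x_j^{a_j}y_j^{a'_j}$ is $\sum(a_j-a'_j)F_j$.
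- A *dependency* is a word $c\ne1$ of value $0$ that is divisible by no $x_jy_j$. It is *minimal* if no other dependency divides it.

The minimal dependencies are the monomials of the minimal linear dependencies of [DHJ].

**Theorem 5** ([DHJ, Theorem 4.1]). *Let $G$ consist of the binomials $x_jy_j-z^2$, together with the binomials*
$$p-z^e\bar q,\qquad e=\deg p-\deg q,$$
*where $pq$ is a minimal dependency, $i$ is the least index occurring in $pq$, and one of the following holds:*

1. *$e=0$, and either $x_i$ divides $q$ but not $p$, or $y_i$ divides $q$;*
2. *$e=1$;*
3. *$e=2$ and $x_i^2$ divides $p$.*

*Then $G$ is a Gröbner basis of $I$, and each binomial is written with its leading term first.*

The proof in [DHJ] extends that of [HJM, Proposition 3.8] and distinguishes six cases. We argue from the minimal generators of the initial ideal, which also shows that $G$ contains the reduced Gröbner basis. The device of moving one variable across a binomial comes from [OT1, proof of Theorem 1.2]. There it is applied to unimodular configurations, whose initial ideal is already known to be squarefree.

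*Proof.* Clearly $G\subset I$. If $pq$ is a dependency, then $p$ and $\bar q$ are coprime. By (R), $p\succ z^e\bar q$ when $e>0$. When $e=0$, condition 1 says precisely that the least variable of $p\bar q$ divides $\bar q$, that is, $p\succ\bar q$. Also $x_jy_j\succ z^2$. So the leading terms are as stated.

A monomial lies in $\operatorname{in}(I)$ exactly when some smaller monomial has the same image. Let $p$ be a minimal generator of $\operatorname{in}(I)$, and let $p'$ be the least monomial with the same image. Then $p'\notin\operatorname{in}(I)$. It suffices to show that $p-p'\in G$.

If $p=x_jy_j$, then $p'=z^2$, so assume $p$ is not of this form. The monomials $p$ and $p'$ are coprime, since cancelling a common factor would contradict the minimality of $p$. By (R), $p$ is a word. Write $p'=z^e\bar q$ with $q$ a word. No $x_jy_j$ divides $p$ or $\bar q$, and these two words are coprime and have equal value. Hence $pq$ is a dependency.

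*The dependency $pq$ is minimal.* Let $p_1q_1$ be a dependency with $p_1\mid p$ and $q_1\mid q$. Homogenizing $p_1-\bar q_1$ with $z$ gives a nonzero element of $I$. By (R), its leading monomial is $p_1$ or $\bar q_1$. It is not $\bar q_1$, which divides $p'$. So it is $p_1$, and $p_1=p$ by minimality. If $q_1\neq q$, the same reasoning applied to the dependency $1\cdot(q/q_1)$ gives $1=p$, which is absurd.

*One of the conditions 1–3 holds.* For $e\le1$ this follows from the first paragraph. Let $e\ge2$, and let $\xi$ be the least variable dividing $p$. Moving $\xi$ to the other side gives
$$p/\xi-z^{e-2}\,\bar\xi\,\bar q\in I.$$
The two monomials are coprime, and $p/\xi\notin\operatorname{in}(I)$. By (R), the least variable $\eta$ of their product divides $p/\xi$. Hence $e=2$, the variable $\eta$ has index $i$, and
$$\xi\preceq\eta\prec\bar\xi .$$
Since $\xi$ and $\bar\xi$ are consecutive variables, this forces $\xi=\eta=x_i$. Thus $x_i^2\mid p$, which is condition 3. ∎

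## References

[DHJ] T. Donzelmann, T. Holleben, M. Juhnke, *Symmetric (co)homology polytopes*, arXiv:2602.17253.

[HJM] A. Higashitani, K. Jochemko, M. Michałek, *Arithmetic aspects of symmetric edge polytopes*, Mathematika 65 (2019); arXiv:1807.07678.

[N] B. Nill, *Classification of pseudo-symmetric simplicial reflexive polytopes*, arXiv:math/0511294.

[OT1] H. Ohsugi, A. Tsuchiya, *Nef-partitions arising from unimodular configurations*, arXiv:1908.01369.

[OT2] H. Ohsugi, A. Tsuchiya, *Magic positivity for polar duals of pseudo-symmetric smooth Fano polytopes*, arXiv:2610.06419.
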